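\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cF}{\mathcal{F}}

\title{Twenty (pooled) questions:\\ group testing within one test of the counting bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adaptive group testing is a ``20 questions'' game with a restricted set of questions. Among $n$ items, $d$ are defective, and Bob has to find them by asking questions of the form ``does this pool contain a defective?''. With arbitrary Yes/No questions he would need exactly $\lceil\log_2\binom nd\rceil$ of them in the worst case. With pools, the best general strategies we know of, due to Hwang (1972) and Allemann (2013), are guaranteed to come only within $\Theta(d)$ tests of this counting bound.
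\emph{Does the restriction to pools really cost a constant fraction of a test per defective?}

We show that for sparse defectives it does not. For every $\epsilon>0$,
\[
 \Bigl\lceil \log_2\tbinom nd+O_\epsilon\bigl(d\,(d/n)^{1-\epsilon}\bigr)\Bigr\rceil
\]
tests suffice, deterministically and in the worst case. For large $n$ and $d\le n^{1/2-\epsilon}$, this determines the optimal number of tests up to a single test, and for almost all such $n$ it determines it exactly.

As a consequence, if items are defective independently with probability $p$, then asymptotically $H(p)+O_\epsilon(p^{2-\epsilon})$ tests per item suffice on average. Optimal nested strategies use $H(p)+\Theta(p)$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Consider the following variant of the ``20 questions'' game. Alice chooses a set $D$ of \emph{defective} items out of $\{1,\ldots,n\}$. Bob repeatedly names a set of items, called a \emph{pool} or a \emph{test}, and Alice tells him whether it meets $D$. Each pool may depend on the earlier answers, and in the end Bob must know $D$ with certainty. This is adaptive group testing, which goes back to Dorfman~\cite{Dorfman}; see the monographs~\cite{DuHwang,AJS}.

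If Bob could ask anything, he would halve the collection of remaining possibilities with every question. Very few ways of halving it can be expressed by a pool. This leads to the question studied here: \emph{How many more questions does Bob need when all of them must be pools?}

We consider the two classical models.

\paragraph{A known number of defectives.}
Let $M(d,n)$ be the least number of tests that suffices in the worst case when Bob knows that $|D|=d$. Determining $M(d,n)$ is the basic problem of combinatorial group testing~\cite{Li,DuHwang}. Counting leaves gives
\[
 M(d,n)\ge\Bigl\lceil\log_2\tbinom nd\Bigr\rceil .
\]
Hwang's generalized binary splitting~\cite{Hwang} comes within $d-1$ tests of this bound when $n\ge2d$. It runs one binary search per defective, and each search may waste a fraction of a test. Allemann~\cite{Allemann} reduced the excess to $0.187d+\frac12\log_2d+5.5$ for $n\ge38d$. Our main result makes the waste per defective almost as small as the density $d/n$.

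\begin{theorem*}[consequence of Theorem~\ref{thm:main}]
For every $\epsilon>0$ there is a constant $C_\epsilon$ such that for all $1\le d\le n$,
\[
 M(d,n)\le\Bigl\lceil\log_2\tbinom nd+C_\epsilon\, d\,(d/n)^{1-\epsilon}\Bigr\rceil .
\]
\end{theorem*}

The error term is $o(d)$ whenever $d=o(n)$. Some sparsity assumption is needed for this, since $M(d,n)=n-1$ for $d<n\le5d/2$~\cite{HHW}. The error term sits inside the ceiling, and so the theorem says much more when $d$ is below $\sqrt n$.

\begin{corollary*}[Corollary~\ref{cor:exact}]
Fix $\epsilon>0$. If $n$ is large enough and $d\le n^{1/2-\epsilon}$, then
\[
 \Bigl\lceil\log_2\tbinom nd\Bigr\rceil\le M(d,n)\le\Bigl\lceil\log_2\tbinom nd\Bigr\rceil+1 .
\]
Moreover, for every $d$ and $N\ge2d$, the lower bound is attained for all but $O_\epsilon(d^2N^\epsilon)$ of the integers $n\in[N,2N]$.
\end{corollary*}

The extra test cannot always be avoided: already for $d=2$ it is needed for infinitely many $n$~\cite{CHL}. Our constants are large, so these results are of asymptotic interest.

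\paragraph{Independent defectives.}
In the model of Dorfman and of Sobel and Groll~\cite{SobelGroll}, each item is defective with probability $p$, independently of the others. Let $E(p,n)$ be the least expected number of tests of a strategy that never errs. It is at least $nH(p)$, where $H$ is the binary entropy function. For small $p$, optimal nested strategies exceed this by about $0.03$ tests per defective~\cite{ZP}. Here too the loss can be made to vanish.

\begin{theorem*}[restatement of Theorem~\ref{thm:iid}]
For every $\epsilon>0$ and $p\in(0,1)$,
\[
 \limsup_{n\to\infty}\frac{E(p,n)}n\le H(p)+C_\epsilon\,p^{2-\epsilon}.
\]
\end{theorem*}

\paragraph{The approach.}
Our question is in the spirit of the work of Dagan, Filmus, Gabizon and Moran~\cite{DFGM} on restricted sets of questions. They observe that matching an optimal strategy amounts to cutting dyadic distributions exactly in half. Their nearly optimal strategy maintains a dyadic sub-distribution and treats heavy and light elements differently. The few heavy elements are named explicitly. The light ones are cut by a cyclic interval, and a loss is incurred only at its boundary.

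Their theorem does not apply directly. Its questions are sets of candidates rather than sets of items, and its guarantee is on average. Our strategy does resemble theirs. We place each candidate $D$ in a grid, in the column given by its first defective and the row given by its last defective. A cyclic interval of items then tests membership in a quadrant.

In one round Bob determines the column, and uses the rows as light elements with which to balance his questions. When only a few columns remain they are heavy, and he names them explicitly. What he has learned about the row is not wasted, because the next round starts from the other end of the list and determines it. In this way the number of tests is rounded to an integer once, rather than once per defective.

\paragraph{Related work.}
To our knowledge, Allemann's is the best previous bound for general $d$, and an excess of $o(d)$ was not known. The closest results concern two defectives. Chang and Hwang~\cite{ChangHwang} showed that if two disjoint sets of sizes $a$ and $b$ contain one defective each, then $\lceil\log_2ab\rceil$ tests suffice. The idea of letting one pool serve two searches is already present there. Improving on Chang, Hwang and Lin~\cite{CHL}, Deppe and Lebedev~\cite{DL} proved a bound which in our notation reads $M(2,n)\le\lceil\log_2\binom n2+O(n^{-1/2}\log n)\rceil$. For $d=2$ our error term is $n^{-1+o(1)}$.

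We also use two classical devices: placing dyadic intervals along a line, due to Gilbert and Moore~\cite{GilbertMoore}, and splitting a weight according to its binary expansion, as in Knuth and Yao~\cite{KnuthYao}. Rounding losses have been removed in a similar spirit by Sergeev~\cite{Sergeev} for sorting, and by Dodis, P\u{a}tra\c{s}cu and Thorup~\cite{DPT} for storing vectors.

\section{Preliminaries}\label{sec:preliminaries}

\paragraph{Notation.}
Logarithms are binary, $[n]=\{1,\ldots,n\}$, and $z_+=\max(z,0)$. A \emph{dyadic interval} is a real interval $[a2^i,(a+1)2^i)$ with $a,i\in\mathbb Z$. A power of two may have a negative exponent.

\paragraph{Decision trees.}
A test $T$ is \emph{positive} on a set $D$ if $T\cap D\neq\emptyset$, and \emph{negative} otherwise. Let $\cF$ be a family of sets, called \emph{candidates}, and let $t\in\mathbb Z$. We say that $\cF$ is \emph{$t$-solvable} if it is empty, or if $t\ge0$ and some decision tree of tests of depth at most $t$ identifies every member of $\cF$.

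This property is preserved by passing to a subfamily and by increasing $t$. If a test splits $\cF$ into two $(t-1)$-solvable families, then $\cF$ is $t$-solvable.

\paragraph{Budgets.}
A real number $b\ge0$ is a \emph{budget} for $\cF$ if $\cF$ is $t$-solvable for every integer $t$ with $2^t\ge b$. A nonempty family with budget $b$ can be searched with $\lceil\log b\rceil$ tests, and a family with budget $0$ is empty. Our aim is to find budgets that barely exceed $|\cF|$.

\paragraph{Parameters.}
The construction depends on an integer $h$, which will eventually be $\lfloor\log(n/d)\rfloor$. Put
\[
 W=2^h,\qquad j=\lceil\sqrt h\rceil,\qquad L=2^{3j},\qquad
 b_0=(10h)^{3j}L^2,\qquad b_*=3b_0(3h^3)^{2j}+1 .
\]
Note that $b_*=2^{O(\sqrt h\log h)}$. We assume throughout that $h\ge h_0$, where the absolute constant $h_0\ge8$ is large enough to ensure
\begin{equation}\label{eq:large}
 40h\le2^{j/2},\qquad 10h(j+1)+2j\le h^2,\qquad b_*\le W .
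\end{equation}
In particular, $40h\le L\le W$.

\paragraph{Two useful lemmas.}
The first lemma says that light elements fill bins with little waste.

\begin{lemma}\label{lem:fill}
Let $e>0$ and $p_1,\ldots,p_m\in[0,e]$. Suppose that we are given $r\ge1$ bins of sizes $s_1,\ldots,s_r\ge2e$, where $\sum_is_i\ge\sum_ip_i+2er$. Then $p_1,\ldots,p_m$ can be cut into $r$ consecutive runs such that the $i$th run has sum at most $s_i-e$. The first run is nonempty, and the others may be empty.
\end{lemma}
\begin{proof}
Make each run in turn as long as possible. If some element is left over, then the $i$th run has sum more than $s_i-2e$ for every $i$. The runs together then have sum more than $\sum_ip_i$, which is impossible.
\end{proof}

The second lemma combines budgets. An ordered partition $\cF=\cF_1\cup\cdots\cup\cF_m$ is a partition into \emph{layers} if for every $i$, some test is positive on all of $\cF_1,\ldots,\cF_i$ and negative on all of $\cF_{i+1},\ldots,\cF_m$. Layers may be empty.

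\begin{lemma}\label{lem:pack}
Let $\cF$ be partitioned into layers with weights $p_1,\ldots,p_m\ge0$. Let the layers be divided into consecutive groups of at most $W$ layers. Suppose that for each group $G$ there is a number $e_G$ such that:
\begin{enumerate}[label=(\roman*)]
\item every layer in $G$ has weight at most $e_G$;
\item the union of any run of consecutive layers in $G$ has as a budget its total weight plus $e_G$.
\end{enumerate}
Then $\cF$ has budget $\sum_ip_i+10h\sum_Ge_G$.
\end{lemma}
\begin{proof}
Groups with $e_G=0$ contain no candidates, and we ignore them. Let $2^t$ be at least the claimed budget, and let $p(G)$ denote the total weight of $G$. Going from left to right in $[0,2^t)$, reserve for each group an interval of length $p(G)+10he_G$.

Fix $G$. Let $\lambda$ be the power of two in $[2e_G,4e_G)$, and let $q=\lceil p(G)/\lambda\rceil+2h+2$. Then $q\le W/2+2h+2\le W$ and
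\[
 (q+1)\lambda\le p(G)+(8h+16)e_G\le p(G)+10he_G .
\]
Hence the reserved interval contains $q$ consecutive dyadic intervals of length $\lambda$. Decompose their union into maximal dyadic intervals, which will be our bins. There are at most two bins of each length, so there are at most $2h+2$ in all. Their total length is $q\lambda\ge p(G)+2e_G(2h+2)$. Lemma~\ref{lem:fill} distributes the layers of $G$ among the bins, in order. By~(ii), the content of a bin of length $2^i$ is $i$-solvable.

For a dyadic interval $U$ of length $2^i$, let $\cF_U$ be the union of the contents of all bins inside $U$. We show by induction on $i$ that $\cF_U$ is $i$-solvable. This holds if $U$ is a bin or contains no bin, and the latter covers all small enough $i$. Otherwise each bin inside $U$ lies in one of the two halves of $U$. The layers appear in order, so a test separates the two halves. Taking $U=[0,2^t)$ completes the proof.
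\end{proof}

\section{Searching from both ends}\label{sec:grid}

In this section we fix $n\ge1$ and $k\ge2$, and the candidates are the $k$-subsets of $[n]$. The \emph{cell} of a candidate $D$ is the pair of positive integers
\[
 (\min D,\ n+1-\max D).
\]
The first coordinate is the \emph{column} and grows to the right. The second is the \emph{row} and grows upwards. When we say that a set of cells is $t$-solvable, or has some budget, we refer to the family of candidates whose cells lie in it.

Our main tests are the cyclic intervals
\[
 Q(x,y)=\{i\in[n]: i<x\text{ or }i>n+1-y\}.
\]
The test $Q(x,y)$ is negative on $D$ exactly when the cell of $D$ lies in the quadrant $[x,\infty)\times[y,\infty)$. In particular, the columns of any finite set of cells form a partition into layers, and so do its rows.

We give the cell $(x,y)$ a weight $f(x+y)$. One should think of it as a slight overestimate of $\binom{n-x-y}{k-2}$, the number of candidates in the cell. We need the following properties, which Section~\ref{sec:main} supplies by induction on $k$.

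\begin{definition}\label{def:weight}
A function $f\colon\{2,3,\ldots\}\to[0,\infty)$ is a \emph{weight function} if:
\begin{enumerate}[label=(F\arabic*)]
\item $f$ is non-increasing;
\item $f(s)f(s+a+a')\le f(s+a)f(s+a')$ for all $s\ge2$ and $a,a'\ge0$;
\item every column segment $\{x\}\times[y_0,y_1]$ has budget $\sum_{y=y_0}^{y_1}f(x+y)+20h\,f(x+y_0)$;
\item for $2\le s\le n$, the family of all $(k-2)$-subsets of a set of $n-s$ items has budget $f(s)$.
\end{enumerate}
\end{definition}

Write $w(S)$ for the total weight of a set of cells $S$. A \emph{rectangle} is a product $I\times J$ of finite intervals of positive integers, and its \emph{width} is $|I|$. A \emph{box} is a rectangle with $|I|,|J|\le W$.

Fix a weight function and a box. Let $(x_*,y_*)$ be the lower left cell of the box and let $u=f(x_*+y_*)$, so that every cell of the box has weight at most $u$. For a rectangle $R=I\times J$ inside the box, define
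\[
 \rho(R)=u\,|I| .
\]
This bounds the weight of any one row of $R$. The goal of this section is to show that a rectangle can be searched at the loss of only $b_*=W^{o(1)}$ such rows.

\begin{theorem}\label{thm:box}
Every rectangle $R$ inside the box has budget $w(R)+b_*\rho(R)$.
\end{theorem}

If $u=0$, then by (F3) the box contains no candidates. We therefore assume that $u>0$. All rectangles in this section lie inside the box, so $w(R)\le W\rho(R)$.

Adjacent columns $x$ and $x+1$ of a rectangle $R=I\times[y_0,y_1]$ differ in weight by $f(x+y_0)-f(x+y_1+1)$, which lies in $[0,u]$. Consequently,
\begin{equation}\label{eq:column}
 \text{every column of $R$ has weight at most } w(R)/|I|+\rho(R).
\end{equation}

\paragraph{Section organization.}
Section~\ref{sec:narrow} handles rectangles of width at most $L$, whose columns are heavy. Section~\ref{sec:wide} reduces wider rectangles to these, first with a small relative loss, and then with smaller and smaller ones.

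\subsection{Narrow rectangles}\label{sec:narrow}

A few columns cannot in general be divided into two parts of equal weight. Instead we divide them into two blocks, and cut each block into horizontal pieces whose budgets are distinct powers of two. We arrange that no power is used by both blocks. The pieces can then be asked about one at a time, from the largest to the smallest.

\begin{lemma}\label{lem:split}
Let $R=I\times J$ have width at most $L$, and let $I$ be the disjoint union of two nonempty intervals $A$ and $B$. Let $b\ge L^2$, and suppose that every rectangle $P$ inside $A\times J$ or inside $B\times J$ has budget $w(P)+b\rho(P)$. Then $R$ has budget $w(R)+10hb\,\rho(R)$.
\end{lemma}
\begin{proof}
Let $e=b\rho(R)$, and let $\lambda$ be the power of two in $[2e,4e)$. Let $t$ be the least integer with $2^t\ge w(R)+10he$, and write $2^t=2^m\lambda$. We must show that $R$ is $t$-solvable. Since $2^t<2(W+10h)e\le2W\lambda$, we have $m\le h$. We also have $2^m\ge w(R)/\lambda+2h+2$. Put
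\[
 q_A=\lceil w(A\times J)/\lambda\rceil+h,\qquad q_B=2^m-1-q_A\ge w(B\times J)/\lambda+h .
\]

The $m$-bit binary expansions of $q_A$ and $q_B$ are complementary. For $i=1,\ldots,m$, create a bin of size $2^{t-i}=2^{m-i}\lambda$. Give it to $A$ if $2^{m-i}$ occurs in the expansion of $q_A$, and to $B$ otherwise. The block $A$ receives at most $h$ bins, of total size $q_A\lambda\ge w(A\times J)+2eh$, and similarly for $B$. Every row has weight at most $e$.

By Lemma~\ref{lem:fill}, we can distribute the rows of $A\times J$, from top to bottom, among the bins of $A$ in order of increasing $i$. We do the same for $B$. The content $P_i$ of bin $i$ is a rectangle, possibly empty, of weight at most $2^{t-i}-e$. Hence $P_i$ is $(t-i)$-solvable. Let $y_i$ be the lowest row that the owner of bin $i$ has placed in its bins of index at most $i$.

Bob performs the following tests for $i=1,\ldots,m$, stopping at the first negative answer:
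\[
 T_i=\begin{cases}
 Q(1,y_i)\cup(B\cap[n])&\text{if bin $i$ belongs to $A$},\\
 Q(1,y_i)\cup(A\cap[n])&\text{if bin $i$ belongs to $B$}.
 \end{cases}
\]

Suppose that $T_i$ is the first negative test and that bin $i$ belongs to $A$; the other case is symmetric. Then $D$ misses $B$, so its column lies in $A$. Its row is at least $y_i$. For each earlier bin $i'$ of $A$, the test $T_{i'}$ was positive although $D$ misses $B$, so the row of $D$ is below $y_{i'}$. Thus the cell of $D$ lies in $P_i$, and the remaining $t-i$ tests suffice.

Suppose now that all $m$ tests are positive. For the last bin $i$ of either block, $y_i$ is the bottom row of $R$, so $Q(1,y_i)$ misses $D$. Hence $D$ meets both $A$ and $B$. Two binary searches, of at most $\log L$ tests each, find a defective in each block. All of $D$ lies in $[x_*,n+1-y_*]$, so the other $k-2$ defectives lie in a known set of $n-x_*-y_*$ items. By (F4), this remaining problem has budget $u$. The candidates on which all tests are positive therefore have budget $L^2u\le e\le\lambda=2^{t-m}$, and the remaining $t-m$ tests suffice.
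\end{proof}

\begin{corollary}\label{cor:narrow}
Every rectangle $R$ of width at most $L$ has budget $w(R)+b_0\rho(R)$.
\end{corollary}
\begin{proof}
We show by induction on $i\le3j$ that rectangles of width at most $2^i$ have budget $w(R)+(10h)^iL^2\rho(R)$. The case $i=0$ follows from (F3), since $20h\le L^2$. For the inductive step, halve the set of columns and apply Lemma~\ref{lem:split}.
\end{proof}

\subsection{Wide rectangles}\label{sec:wide}

Call a pair $(\epsilon,b)$ of non-negative numbers \emph{admissible} if every rectangle $R$ inside the box has budget $(1+\epsilon)w(R)+b\rho(R)$. Cutting between columns gives a first admissible pair.

\begin{lemma}\label{lem:start}
The pair $(20h/L,\,3b_0)$ is admissible.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:narrow}, we may assume that $R=I\times J$ has width more than $L$. Take the columns as layers, with weights $p_x=w(\{x\}\times J)+b_0u$. These weights are non-increasing, and their sum is $p=w(R)+b_0\rho(R)$.

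Form groups of $L$ columns from left to right, the last one possibly smaller, and let $e_G$ be the weight of the first layer of $G$. Corollary~\ref{cor:narrow} gives hypothesis~(ii) of Lemma~\ref{lem:pack}. For the first group, $e_G\le p/L+\rho(R)$ by~\eqref{eq:column}. For every other group, $e_G$ is at most the average weight in the preceding group. Hence $\sum_Ge_G\le2p/L+\rho(R)$, and $R$ has budget
\[
 (1+20h/L)\,p+10h\rho(R)\le(1+20h/L)\,w(R)+3b_0\rho(R). \qedhere
\]
\end{proof}

The relative loss arises because a vertical cut can miss its target by the weight of a column. We correct this by raising the corner of the quadrant by a few rows. The rows that are cut off carry a small fraction of the weight, so we can afford to search them with a less efficient strategy. This turns one admissible pair into another with a much smaller $\epsilon$.

\begin{lemma}\label{lem:boost}
Suppose that $(\epsilon,b)$ is admissible, where $\epsilon\le20h/L$ and $b_0\le b\le W/(3h^3)$. Then $(2^{-j/2}\epsilon,\,3h^3b)$ is admissible.
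\end{lemma}

To prove the lemma, put $\delta=8\epsilon2^{-j}$, $K=h^2b$ and $t_0=\lfloor\log u\rfloor$, and define
\[
 \Psi_t(R)=w(R)+(t-t_0)\bigl(\delta\,w(R)+K\rho(R)\bigr).
\]
By~\eqref{eq:large}, $3h\delta\le2^{-j/2}\epsilon\le1$. The lemma reduces to the following claim.

\begin{claim}\label{clm:comb}
If $t_0<t\le t_0+3h$ and $\Psi_t(R)\le2^t$, then the rectangle $R$ is $t$-solvable.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:boost}, assuming the claim]
It suffices to show that $\Psi_{t_0+3h}(R)$ is a budget for every nonempty rectangle $R$. We have
\[
 2^{t_0}<\Psi_{t_0+3h}(R)\le2w(R)+W\rho(R)\le3W^2u\le2^{t_0+3h}.
\]
So the least $t$ with $2^t\ge\Psi_{t_0+3h}(R)$ lies in the range of the claim. It satisfies $\Psi_t(R)\le2^t$, since $\Psi_t$ is increasing in $t$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:comb}]
The proof is by strong induction on $t$. Let $R$ be nonempty, and abbreviate $w=w(R)$ and $\rho=\rho(R)$.

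By Corollary~\ref{cor:narrow}, we may assume that $R$ has width more than $L$. By admissibility, we may also assume that $(1+\epsilon)w+b\rho>2^t$. Since $2^t\ge w+(t-t_0)K\rho$ and $b\le K/2$, this gives
\begin{equation}\label{eq:rho-small}
 (t-t_0)K\rho\le2\epsilon w\le40h\cdot2^{t-3j}\le2^{t-2j}.
\end{equation}
Let $\eta=2^t/L=2^{t-3j}$. From $2^t\ge K\rho\ge L^2\rho\ge L^2u$ we get
\begin{equation}\label{eq:eta}
 2\rho\le\eta\qquad\text{and}\qquad t-j>t_0 .
\end{equation}

The \emph{price} of a rectangle $P\subseteq R$ is $\pi(P)=\Psi_{t-1}(P)$. Thus $\pi(P)=a\,w(P)+c\,\rho(P)$, where $1\le a\le2$ and $0\le c\rho\le2^{t-2j}$. The price is additive over columns. By~\eqref{eq:column}, each column of $R$, and hence each segment of a column, has price at most $\pi(R)/L+2\rho\le2\eta$.

\medskip\noindent\textbf{The construction.}
Let $R_0=R$. For $i=1,\ldots,j$ do the following.
\begin{enumerate}
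\item If $R_{i-1}$ is empty or $\pi(R_{i-1})\le2^{t-i}$, set $P_i=R_{i-1}$ and \emph{stop early}.
\item Otherwise, let $P_i'$ consist of the fewest rightmost columns of $R_{i-1}$ whose total price exceeds $2^{t-i}$. Remove rows from the bottom of $P_i'$, one at a time, until the price is at most $2^{t-i}$. Call the resulting rectangle $P_i$.
\item Let $S_i$ consist of all cells of $R_{i-1}$ in the removed rows, and let $R_i=R_{i-1}\setminus(P_i\cup S_i)$. This is the rectangle to the left of $P_i$.
\end{enumerate}
Step~2 ends before the rows run out, since a single row has price at most $2\rho+2^{t-2j}\le2^{t-j}$. Let $S=R\setminus\bigcup_iP_i$ be what is left at the end.

Bob's $i$th test is $Q(x_i,y_i)$, where $(x_i,y_i)$ is the lower left cell of $P_i$; he omits it if $P_i$ is empty. He stops at the first negative answer. After $i-1$ positive answers, the possible cells are those of $R_{i-1}\cup S_1\cup\cdots\cup S_{i-1}$. The sets $S_1,\ldots,S_{i-1}$ lie below $R_{i-1}$, so a negative answer to the $i$th test leaves exactly $P_i$.

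Now $\Psi_{t-i}(P_i)\le\pi(P_i)\le2^{t-i}$, and $t-i>t_0$ by~\eqref{eq:eta}. Hence $P_i$ is $(t-i)$-solvable by induction. It remains to show that $S$ is $(t-j)$-solvable.

\medskip\noindent\textbf{The weight of the removed rows.}
Consider an index $i$ for which Step~2 is executed. We have $2^{t-i}<\pi(P_i')\le2^{t-i}+2\eta$, and removing a row lowers the price by at most $2\rho\le\eta$. Therefore
\begin{equation}\label{eq:tooth}
 \pi(P_i)\ge2^{t-i}-2\rho,\qquad w(P_i'\setminus P_i)\le3\eta,\qquad
 w(P_i')\ge\frac{2^{t-i}-2^{t-2j}}2\ge2^{t-i-2}.
\end{equation}

The rectangle $R_{i-1}$ is divided into four parts: upper left $R_i$, upper right $P_i$, lower left $S_i\setminus P_i'$, and lower right $P_i'\setminus P_i$. For $x<x'$ and $y<y'$, property (F2) gives $f(x+y)f(x'+y')\le f(x+y')f(x'+y)$. Summing over left columns $x$, right columns $x'$, lower rows $y$ and upper rows $y'$, we get
\[
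 w(S_i\setminus P_i')\,w(P_i)\le w(R_i)\,w(P_i'\setminus P_i).
\]
This is equivalent to $w(S_i)\,w(P_i')\le w(R_{i-1})\,w(P_i'\setminus P_i)$. Using $w(R_{i-1})\le2^t$ and~\eqref{eq:tooth}, we obtain $w(S_i)\le12\cdot2^i\eta$. Hence
\begin{equation}\label{eq:slabs}
 \sum_iw(S_i)\le24\cdot2^j\eta=24\cdot2^{t-2j}.
\end{equation}

\medskip\noindent\textbf{Searching what is left.}
The set $S$ is the union of the sets $S_i$ and, if we did not stop early, of $R_j$. These are at most $j+1$ rectangles, occupying disjoint intervals of rows. Apply Lemma~\ref{lem:pack} with the rows of $S$ as layers and these rectangles as groups. Each layer gets $1+\epsilon$ times the weight of its row, and $e_G=b\rho$. Hypothesis~(i) holds since $1+\epsilon\le b$, and hypothesis~(ii) holds since $(\epsilon,b)$ is admissible. So $S$ has budget
\[
 (1+\epsilon)w(S)+10h(j+1)b\rho\ \le\ \Gamma:=(1+\epsilon)w(S)+(K-2j)\rho,
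\]
where we used~\eqref{eq:large}. We finish by showing that $\Gamma\le2^{t-j}$.

If we stopped early, then \eqref{eq:slabs} and~\eqref{eq:rho-small} give $\Gamma\le49\cdot2^{t-2j}\le2^{t-j}$.

Otherwise, Step~2 was executed for all $i\le j$. The rectangles $P_i$ occupy disjoint sets of columns, so $\sum_i\rho(P_i)\le\rho$. Together with $\pi(R)\le2^t-\delta w-K\rho$ and~\eqref{eq:tooth}, this gives
\[
 w(S)\le a\,w(S)\le\pi(R)-\sum_{i=1}^j\pi(P_i)\le2^{t-j}-\delta w-(K-2j)\rho .
\]
In particular, $w(S)\le2^{t-j}$. Since $w\ge w(P_1')\ge2^{t-3}$, it follows that $\epsilon\,w(S)\le8\epsilon2^{-j}w=\delta w$. Adding this to the displayed inequality gives $\Gamma\le2^{t-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Start with the pair of Lemma~\ref{lem:start}, and apply Lemma~\ref{lem:boost} a total of $2j$ times. Its hypotheses hold at every step because $b_*\le W$. We obtain an admissible pair $(\epsilon,b_*-1)$ with $\epsilon\le2^{-j^2}\le1/W$. Finally, $\epsilon\,w(R)\le\rho(R)$.
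\end{proof}

\section{A known number of defectives}\label{sec:main}

We now apply Theorem~\ref{thm:box} once per defective.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $1\le d\le n$,
\[
 M(d,n)\le\Bigl\lceil\log\tbinom nd+\frac{d^2}n\cdot2^{C\sqrt\ell\,\log\ell}\Bigr\rceil,
 \qquad\text{where }\ell=\log\frac{4n}d .
\]
In particular, for every $\epsilon>0$ there is a constant $C_\epsilon$ such that the error term is at most $C_\epsilon\,d\,(d/n)^{1-\epsilon}$.
\end{theorem}

Roughly speaking, we show that the problem is no harder than an unrestricted search in which each defective has brought along $(n/d)^{o(1)}$ extra items.

\subsection{Inflated binomial coefficients}

Let $\beta=80hb_*$ and $\alpha=1+\beta/W$. For $m\in\mathbb Z$, let $g_0(m)=1$ if $m\ge0$ and $g_0(m)=0$ otherwise. For $k\ge1$, let
\[
 g_k(m)=\alpha^k\,\frac{(m+\beta k)_+^k}{k!}.
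\]
Each $g_k$ is non-decreasing, and is log-concave on the half-line where it is positive. These functions satisfy the recurrence of the binomial coefficients with room to spare.

\begin{lemma}\label{lem:recurrence}
For all $k\ge1$ and $m\in\mathbb Z$,
\[
 \alpha\sum_{y\ge1}g_{k-1}(m-y)+\beta\,g_{k-1}(m-1)\le g_k(m).
\]
\end{lemma}
\begin{proof}
Let $v=m+\beta(k-1)$. If $v\le0$, the left-hand side vanishes. Otherwise, bounding the sum by an integral shows that the left-hand side is at most
\[
 \frac{\alpha^k}{k!}\bigl(v^k+k\beta v^{k-1}\bigr)\le\frac{\alpha^k}{k!}(v+\beta)^k=g_k(m). \qedhere
\]
\end{proof}

\subsection{One defective at a time}

Between rounds, Bob knows an initial segment of the list that contains the first defective. The inductive statement is tailored to this situation.

\begin{lemma}\label{lem:induction}
The following hold.
\begin{enumerate}[label=(\alph*)]
\item For all $k,n,a\ge1$, the family of $k$-subsets $D\subseteq[n]$ with $\min D\le a$ has budget
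\[
 \sum_{x=1}^ag_{k-1}(n-x)+20h\,g_{k-1}(n-1).
\]
\item For all $k,n\ge0$, the family of all $k$-subsets of $[n]$ has budget $g_k(n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(b) is trivial if $k=0$ or $n=0$. Otherwise it follows from part~(a) with the same $k$ and $a=n$, by Lemma~\ref{lem:recurrence}.

We prove part~(a) by induction on $k$. For $k=1$, the sum equals the number $\min(a,n)$ of candidates, and binary search applies. Let $k\ge2$, and put $f(s)=g_{k-2}(n-s)$.

\medskip\noindent\textbf{The function $f$ is a weight function.}
Properties (F1) and (F2) follow from the monotonicity and log-concavity of $g_{k-2}$. Property (F4) is part~(b) for $k-2$.

For (F3), consider the candidates $D$ with cells in $\{x\}\times[y_0,y_1]$, and assume that there is at least one. The set $D\setminus\{x\}$ is a $(k-1)$-subset of the $n'=n+1-y_0-x$ items $x+1,\ldots,n+1-y_0$. List these items in reverse order. The first element of $D\setminus\{x\}$ is then among the first $y_1-y_0+1$ items. Part~(a) for $k-1$ gives exactly the budget required by (F3), since $g_{k-2}(n'-i)=f(x+y_0+i-1)$.

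\medskip
We must find a budget for the rectangle $[1,a]\times[1,n]$. Define
\[
 c_x=\sum_{y=1}^nf(x+y),\qquad
 p_x=\Bigl(1+\frac{10hb_*}W\Bigr)c_x+40hb_*\,f(x+1).
\]
Call an interval $I$ with left endpoint $x_0$ \emph{flat} if $|I|\le W$ and $f(x+1)\ge f(x_0+1)/2$ for all $x\in I$. Subintervals of flat intervals are flat.

\medskip\noindent\textbf{If $I$ is flat, then $I\times[1,n]$ has budget $\sum_{x\in I}p_x$.}
Take the rows as layers, with their own weights. Form groups of $W$ rows from the bottom up, the last one possibly smaller. A group $G$ with bottom row $y_G$ is a box whose lower left cell has weight $u_G=f(x_0+y_G)$. By Theorem~\ref{thm:box}, Lemma~\ref{lem:pack} applies with $e_G=b_*|I|u_G$.

By (F1), $\sum_Gu_G\le f(x_0+1)+c_{x_0}/W$. Since $c_x-c_{x+1}\le f(x+1)$, we also have $c_{x_0}\le c_x+Wf(x_0+1)$ for all $x\in I$. Using flatness, we conclude that
\[
 \sum_Gu_G\le4f(x+1)+c_x/W\qquad\text{for every }x\in I.
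\]
The budget given by Lemma~\ref{lem:pack} is therefore
\[
 \sum_{x\in I}c_x+10hb_*|I|\sum_Gu_G\le\sum_{x\in I}p_x .
\]

\medskip\noindent\textbf{Combining flat intervals.}
Now take the columns of $[1,a]\times[1,n]$ as layers, with the non-increasing weights $p_x$. Going from left to right, divide them into flat groups, each as long as possible. Let $e_G$ be the weight of the first layer of $G$. By the previous step, Lemma~\ref{lem:pack} applies.

Let $G$ and $G'$ be consecutive groups, with first columns $x$ and $x'$. If $|G|=W$, then $e_{G'}\le\frac1W\sum_{z\in G}p_z$. Otherwise $f(x'+1)<f(x+1)/2$. In that case (F2) gives $f(x'+y)\le f(x+y)/2$ for all $y\ge1$, and so $e_{G'}\le e_G/2$. Summing over the groups,
\[
 \sum_Ge_G\le p_1+\frac12\sum_Ge_G+\frac1W\sum_{x=1}^ap_x .
\]
Hence $[1,a]\times[1,n]$ has budget $(1+20h/W)\sum_{x=1}^ap_x+20h\,p_1$. By the choice of $\alpha$ and $\beta$, and by Lemma~\ref{lem:recurrence},
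\[
 (1+20h/W)\,p_x\le\alpha c_x+\beta f(x+1)\le g_{k-1}(n-x).
\]
This proves part~(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h=\lfloor\log(n/d)\rfloor$. If $h<h_0$, then testing every item separately takes $n\le2^{2h_0}d^2/n$ tests, which is within the bound when $C$ is large enough.

Otherwise, Lemma~\ref{lem:induction}(b) gives $M(d,n)\le\lceil\log g_d(n)\rceil$. Since $\binom nd\ge(n-d)^d/d!$ and $W\ge n/(2d)$,
\[
 \frac{g_d(n)}{\binom nd}\le\Bigl(\alpha\cdot\frac{n+\beta d}{n-d}\Bigr)^d
 \le\Bigl(1+\frac{2\beta d}n\Bigr)^d\Bigl(1+\frac{4\beta d}n\Bigr)^d\le2^{9\beta d^2/n}.
\]
It remains to recall that $\beta=80hb_*=2^{O(\sqrt h\log h)}$.
\end{proof}

\subsection{Meeting the counting bound}

\begin{corollary}\label{cor:exact}
Fix $\epsilon\in(0,1)$.
\begin{enumerate}[label=(\alph*)]
\item If $n$ is large enough and $1\le d\le n^{1/2-\epsilon}$, then $M(d,n)\le\lceil\log\binom nd\rceil+1$.
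\item For all $d\ge1$ and $N\ge2d$, we have $M(d,n)=\lceil\log\binom nd\rceil$ for all but $O_\epsilon(d^2N^\epsilon)$ integers $n\in[N,2N]$.
\end{enumerate}
\end{corollary}
\begin{proof}
In part~(a), the error term of Theorem~\ref{thm:main} is at most $C_\epsilon d^2n^{\epsilon-1}\le C_\epsilon n^{-\epsilon}$, which is eventually less than~$1$.

For part~(b), let $\varphi(n)=\log\binom nd$ and $\Delta=C_\epsilon d(d/N)^{1-\epsilon}$. Within $[N,2N]$, the increments $\varphi(n)-\varphi(n-1)=\log\frac n{n-d}$ lie between $d/(2N)$ and $3d/N$. So $\lceil\varphi(n)\rceil$ takes at most $3d+2\le5d$ values. By Theorem~\ref{thm:main}, an exceptional $n$ satisfies $\lceil\varphi(n)\rceil-\varphi(n)<\Delta$. For each value of $\lceil\varphi(n)\rceil$ there are at most $2N\Delta/d+1$ such $n$. The total is at most $10N\Delta+5d=O_\epsilon(d^2N^\epsilon)$.
\end{proof}

\section{Independent defectives}\label{sec:iid}

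When the items are defective independently, the number of defectives is unknown but concentrated. This is enough to transfer Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:iid}
For every $\epsilon>0$ and $p\in(0,1)$, $\ \limsup_{n\to\infty}E(p,n)/n\le H(p)+C_\epsilon\,p^{2-\epsilon}$.
\end{theorem}

We use the following result of Hwang, Song and Du~\cite{HSD}, and include a proof for completeness.

\begin{lemma}[\cite{HSD}]\label{lem:at-most}
For $1\le d<n$, a set $D\subseteq[n]$ of size \emph{at most} $d$ can be identified with $M(d,n)+1$ tests.
\end{lemma}
\begin{proof}
Take an optimal tree for $d$-subsets in which every test splits the current candidates nontrivially, and run it on $D$. Exactly one $d$-set $S$ is consistent with the answers. Let $U$ be the set of items that belong to no negative test. Both $S$ and $D$ lie in $U$, and every set between $D$ and $U$ is consistent with the answers. If $|U|>d$, the uniqueness of $S$ forces $|D|=d$, and so $D=S$.

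Suppose that $U=S$. An item which is the only element of $S$ in some positive test is defective. Let $F$ consist of the other items of $S$. Testing them one by one determines $D$.

To count the tests, let $r$ be the depth of the leaf that was reached. Before the $r$th test there was a candidate other than $S$. So this test was negative, and it contained an item $v\notin S$ that belongs to no earlier negative test. The sets $(S\cup\{v\})\setminus\{z\}$, for $z\in F$, agree with the first $r-1$ answers and are positive on the $r$th test. Any test is negative on all of these sets or on at most one of them, so telling them apart takes at least $|F|-1$ further tests. Hence $r+|F|\le M(d,n)+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iid}]
Let $d=\lceil pn+n^{2/3}\rceil$, which is less than $n$ for large $n$. Run the tree of Lemma~\ref{lem:at-most}. On any input, it makes at most $M(d,n)+1$ tests and outputs a set $D'$ of size at most $d$. Now test the complement of $D'$. If the answer is negative, then $|D|\le d$, and so $D'=D$. If it is positive, test every item separately.

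The second case occurs only if $|D|>d$, which has probability $o(1)$ by Chebyshev's inequality. Thus $E(p,n)\le M(d,n)+o(n)$. The result follows from Theorem~\ref{thm:main}, since $d/n\to p$ and $\log\binom nd\le nH(d/n)$.
\end{proof}

\section{Open questions}\label{sec:open}

We close with three questions that the method leaves unanswered.
\begin{enumerate}
\item For $d\ge\sqrt n$, we do not determine the order of $M(d,n)-\log\binom nd$. Is it bounded for all $d\le n^{1-\epsilon}$? Our strategy pays for candidates with two nearby defectives (the last case in the proof of Lemma~\ref{lem:split}). These would need a different treatment in order to get below $d^2/n$.
\item Can the factor $2^{C\sqrt\ell\log\ell}$ in Theorem~\ref{thm:main} be replaced by a polynomial in $\ell$, with constants small enough to matter in practice?
\item What is the true order of $\limsup_nE(p,n)/n-H(p)$ as $p\to0$? A slightly unbalanced test costs much less on average than in the worst case, and the proof of Theorem~\ref{thm:iid} makes no use of this.
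\end{enumerate}

\end{document}
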